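# A comparison principle for degenerate second-order equations on networks and open books

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a comparison principle for semicontinuous viscosity solutions of fully nonlinear, possibly degenerate, second-order equations on $N$ half-spaces glued along their boundary. The junction condition may be nonlinear, sticky (dynamic), or of second order. No convexity is assumed. We deduce well-posedness for degenerate parabolic equations on networks, and comparison for fully nonlinear oblique transmission problems with variable coefficients and curved interfaces. An explicit example shows that the usual structure condition and normal coercivity do not suffice at a junction.

## 1. Introduction

Berry and Colantoni [BC] proved an Itô formula for nondegenerate sticky diffusions on a star graph, motivated by optimal control and mean field games. If volatility, drift, stickiness and edge weights are controlled, the Bellman equation is

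$$
\begin{cases}
u_t+\sup_a\{-\tfrac12\sigma_i(x,a)^2u_{xx}-b_i(x,a)u_x-f_i(t,x,a)\}=0&\text{on edge } i,\\
\sup_a\{\eta(a)u_t-\sum_i\rho_i(a)\partial_xu_i-g(t,a)\}=0&\text{at the vertex.}
\end{cases}\tag{1}
$$

The Itô formula applies to classical solutions, which need not exist when the volatility can vanish. The basic question is then uniqueness of viscosity solutions.

**Previous results.**

- Lions and Souganidis [LS] proved comparison for coercive first-order equations with Kirchhoff conditions, and indicated an extension to second-order terms that vanish at the junction. See also [IM, IN].
- Barles, Ley and Topp [BLT] treated stationary semilinear equations on networks where the diffusion may vanish on some edges and not on others. They leave the parabolic problem open, noting that it "requires new ideas". Ohavi [O] treats Bellman equations with a local-time Kirchhoff condition.
- Barles and Chasseigne [BCh] treated Ventcell boundary conditions, which is the case $N=1$. Their equation is either strictly elliptic in the normal direction, or first order and coercive, with both equation and boundary condition quasiconvex. They point out the lack of a "multi-dimensional Lions–Souganidis argument".
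- For fully nonlinear uniformly elliptic or parabolic transmission problems ($N=2$), comparison is known for flat interfaces and constant-coefficient operators [DFS, SS, JS, E]. Erneta [E] leaves variable coefficients open and identifies comparison as the only missing ingredient for well-posedness.

**New results.** Theorem 1 is a local comparison principle in every dimension and for every $N$. Different half-spaces may carry equations of different types. It gives:

1. well-posedness of fully nonlinear degenerate parabolic equations on networks, including (1) and the parabolic version of the equation in [BLT] (Theorem 4);
2. comparison on multi-dimensional junctions with second-order terms that do not vanish at the junction, and for first-order Ventcell problems without quasiconvexity (Corollary 2 and Proposition 3);
3. the comparison principle sought in [E], for Lipschitz coefficients and also for curved interfaces (Theorem 5).

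Theorem 6 shows that the direct second-order analogue of the Lions–Souganidis theorem is false.

The proof attaches to each half-space two critical normal slopes, one for the subsolution and one for the supersolution, in the spirit of [IM, LS]. The new step is to order these slopes at *almost every* contact point, by combining the measure bound in Jensen's lemma with the Lebesgue density theorem. This replaces blow-up arguments and boundary regularity theory.

## 2. Setting and results

The *open book* consists of $N\ge1$ *pages* $\{z=(x,y):x\ge0,\ y\in\mathbb R^d\}$, glued along the *spine* $\Sigma=\{x=0\}$. Time, when present, is a coordinate of $y$. Thus a parabolic problem on a star graph has $d=1$ and $y=t$.

A function $u$ on the book is a family $u_1,\dots,u_N$ with a common trace $u_0$ on $\Sigma$. Test functions are continuous on the book and $C^2$ on each closed page. We study

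$$
F_i(z,u,Du_i,D^2u_i)=0\quad(x>0),\qquad G(y,u_0,Du_0,D^2u_0,\partial u)=0\quad(x=0),\tag{2}
$$

where $\partial u=(\partial_xu_1,\dots,\partial_xu_N)$.

As in [LS, BLT], a *subsolution* is a locally bounded upper semicontinuous $u$ with the following property. At a local maximum of $u-\varphi$, with $\varphi$ a test function, we have $F_i\le0$ if the point is in the open page $i$, and $\min(G,F_1,\dots,F_N)\le0$ if it is on $\Sigma$. The operators are evaluated at the value of $u$ and the derivatives of $\varphi$. *Supersolutions* are defined symmetrically.

We write gradients as $p=(\lambda,q)\in\mathbb R\times\mathbb R^d$, give the normal direction the index $0$, and set

$$F\langle z,r;\lambda,k;q,Q\rangle=F(z,r,(\lambda,q),\operatorname{diag}(k,Q)).$$

The following hypotheses are needed only near the point of $\Sigma$ under consideration. Constants may depend on a bound for $|r|$.

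**(H1)** The functions $F_i$ and $G$ are continuous, nondecreasing in $r$, nonincreasing in the matrix variable, and uniformly Lipschitz in the derivative variables. As a function of the slopes $\boldsymbol\lambda\in\mathbb R^N$, $G$ is nonincreasing in each $\lambda_i$, and for some $\gamma>0$,

$$G(\dots,\boldsymbol\lambda+h\mathbf 1)\le G(\dots,\boldsymbol\lambda)-\gamma h\qquad(h\ge0).$$

Also, $G>0$ when any one $\lambda_i$ is sufficiently negative, the other arguments being fixed.

**(H2) Accessibility of the spine.** For each $i$ and $R\ge1$ there is $K\ge1$ such that

$$F_i\langle z,r;\lambda,-K\lambda^2;q,Q\rangle\ge0\quad\text{if }\lambda\ge KR,\ |q|\le R,\ |Q|\le R^2.$$

Call page $i$ *regular* if $K$ can be chosen independently of $R$ and one of the following holds for all $R\ge1$, $\lambda\le-KR$, $|q|\le R$, $|Q|\le R^2$:

$$\text{(R1)}\ \ F_i\langle z,r;\lambda,K\lambda^2;q,Q\rangle\le0;\qquad\text{(R2)}\ \ F_i\langle z,r;\lambda,|\lambda|/x;q,Q\rangle\ge0\ \text{ for }x>0.$$

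Pages need not be regular, but regular pages are allowed more dependence on $y$. Fix $\theta_i\in\{0,1\}$, with $\theta_i=1$ permitted only for regular pages.

For a matrix $A>0$, let $\mathcal M(A)$ be the set of pairs of symmetric matrices $(X,Y)$ satisfying

$$X\ge-A,\qquad Y\le A,\qquad X\xi\cdot\xi-Y\eta\cdot\eta\le A(\xi-\eta)\cdot(\xi-\eta)\quad\text{for all }\xi,\eta.$$

**(H3) Structure.** For every $m>0$ there is $\delta>0$ such that the following hold for all $\beta\ge\alpha\ge1$.

- The inequalities $F_i(z,r,p,X)\le-m$ and $F_i(z',r,p,Y)\ge m$ are incompatible if $(X,Y)\in\mathcal M(\operatorname{diag}(\beta,\alpha I))$ and
$$\mathcal E:=\beta|x-x'|^2+\alpha|y-y'|^2+|x-x'||p|+|y-y'|(|q|+\theta_i|\lambda|)\le\delta.$$
- The inequalities $G(y,r,q,X,\boldsymbol\lambda)\le-m$ and $G(y',r,q,Y,\boldsymbol\lambda)\ge m$ are incompatible if $(X,Y)\in\mathcal M(\alpha I)$ and
$$\alpha|y-y'|^2+|y-y'|\Big(|q|+\sum_i\theta_i|\lambda_i|\Big)\le\delta.$$

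**Theorem 1.** *Assume (H1)–(H3) near $z_0\in\Sigma$, and let $m>0$. Near $z_0$, let $u$ be a subsolution for $(F_i+m,G)$ and $v$ a supersolution for $(F_i-m,G)$. Then $u-v$ does not have a positive local maximum at $z_0$.*

At points of an open page, the same conclusion follows from the classical doubling argument [CIL, §3]. It needs only (H1) and the first part of (H3) with $\beta=\alpha$ and $\theta_i=1$. We call these the *usual conditions*.

**Corollary 2.** *Assume (H1)–(H3) near each point of the spine and the usual conditions elsewhere. Let $u,v$ be a bounded subsolution and supersolution of (2) in a bounded open subset $\Omega$ of the book, semicontinuous up to the boundary. Then $u\le v$ in each of the following cases.*

1. *$F_i-\gamma r$ is nondecreasing in $r$, and $u\le v$ on $\partial\Omega$.*
2. *$\Omega$ is a cylinder over $0<t<T$, and $u\le v$ on its parabolic boundary. Time derivatives enter only through $u_t$, each $F_i-u_t$ is independent of $u_t$, and $G$ is nondecreasing in $u_t$.*

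*Proof.* Suppose $u>v$ somewhere, and take $\varepsilon>0$ small. In the first case use $u-\varepsilon$ and $v+\varepsilon$. In the second use $u-\varepsilon/(T-t)$ and $v+\varepsilon t$. These functions satisfy the strict inequalities of Theorem 1, and their difference has a positive maximum in $\Omega$. This is impossible both on and off the spine. ∎

### Operators that are covered

Throughout, $\omega$ denotes a modulus of continuity. An *Isaacs operator* is

$$F=\inf_a\sup_b\{-\operatorname{tr}(\sigma\sigma^{T}(z)X)+H(z,r,p)\},$$

where $\sigma$ and $H$ depend on $(a,b)$. We require, uniformly in $(a,b)$, that $\sigma$ be bounded and Lipschitz, that $H$ be Lipschitz in $p$ and bounded at $p=0$, and that

$$|H(z,r,p)-H(z',r,p)|\le\omega(|z-z'|(1+|p|)).$$

Let $\nu$ be the normal row of $\sigma$.

**Proposition 3.** *Assume (H1). Operators in the following classes satisfy (H2), are regular, and satisfy their part of (H3) with $\theta=1$.*

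- **(a)** *Isaacs operators with $|\nu|\ge\nu_0>0$. Any degeneracy in other directions is allowed.*
- **(b)** *Uniformly elliptic or uniformly parabolic operators with*
$$|F(z,r,p,X)-F(z',r,p,X)|\le C|z-z'|(|p|+|X|)+\omega(|z-z'|).$$
- **(c)** *Isaacs operators with $\inf_a\sup_bH\ge c|\lambda|-C(1+|q|)$ for some $c>0$, with $\nu=\nu(x)$, $\nu(0)=0$, and all other rows of $\sigma$ zero. This includes first-order operators.*

*Operators in the following classes satisfy their part of (H3) with $\theta=0$.*

- **(d)** *Isaacs operators with $\nu$ independent of $y$ and $|H(x,y,r,p)-H(x,y',r,p)|\le\omega(|y-y'|(1+|q|))$.*
- **(e)** *Operators $\mathcal F(x,r,\lambda,X_{00})+J(r,p,X)-f(z)$, where $f$ is continuous, $J$ is nonincreasing in $X$, and*
$$\mathcal F(x',r,\lambda,k')-\mathcal F(x,r,\lambda,k)\le\omega\big(\beta|x-x'|^2+|x-x'|(1+|\lambda|)\big)\quad\text{for }(k,k')\in\mathcal M(\beta).$$

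*The second part of (H3) holds for*

$$G=\inf_a\sup_b\{-\operatorname{tr}(\varsigma\varsigma^T(y)Q)+g(y,r,q,\boldsymbol\lambda)\}\tag{3}$$

*if, uniformly in $(a,b)$, $\varsigma$ is bounded and Lipschitz and*

$$|g(y,r,q,\boldsymbol\lambda)-g(y',r,q,\boldsymbol\lambda)|\le\omega\Big(|y-y'|\big(1+|q|+\textstyle\sum_i\theta_i|\lambda_i|\big)\Big).$$

**Theorem 4 (networks).** *On a compact metric graph $\Gamma$ with finitely many edges, consider*

$$u_t+\mathcal F_e(t,x,u,u_x,u_{xx})=0\ \text{ on each edge }e,\qquad G_{\mathsf v}(t,u,u_t,\partial u)=0\ \text{ at each vertex }\mathsf v.$$

*Assume (H1) and the usual conditions for $0\le t\le T$. Near each vertex, with $x$ the distance to it, suppose that each edge operator belongs to one of the classes (a)–(e) and satisfies (H2). Suppose that $G_{\mathsf v}$ has the form (3) with $\varsigma=0$ and is nondecreasing in $u_t$.*

*Then bounded sub- and supersolutions that are ordered at $t=0$ remain ordered. For each $u^0\in C(\Gamma)$ there is a unique bounded solution $u\in C([0,T)\times\Gamma)$ with $u(0,\cdot)=u^0$.*

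Here are three special cases.

- The equation $u_t+\mathcal F_e(x,u,u_x,u_{xx})=f_e(t,x)$ may degenerate arbitrarily. Beyond (H1) and the standard one-dimensional condition in (e), it suffices that $\mathcal F_e(x,r,\lambda,-\lambda^2)\to+\infty$ as $\lambda\to+\infty$, uniformly near the vertices.
- System (1) is covered for bounded coefficients, with $\sigma_i,b_i$ uniformly Lipschitz, $f_i,g$ equicontinuous, $\eta\ge0$ and $\inf\rho_i>0$. It suffices that on each edge *one* control has $\sigma_i\ne0$ or $b_i<0$ at the vertex.
- The parabolic version $u_t-\sigma_e(x)^2u_{xx}+H_e(t,x,u_x)=0$ of [BLT] is in class (a) if $\sigma_e(0)\ne0$. It is in class (c) if $\sigma_e(0)=0$ and $H_e\ge c|u_x|-C$.

**Theorem 5 (transmission).** *Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $\phi\in C^3(\overline\Omega)$ have nonvanishing gradient. Put $\Omega^\pm=\{\pm\phi>0\}$, $S=\{\phi=0\}$ and $\mathbf n=D\phi/|D\phi|$. Consider*

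$$F^\pm(z,u,Du,D^2u)=0\ \text{ in }\Omega^\pm,\qquad G(z,u,Du^+,Du^-)=0\ \text{ on }S.$$

*Suppose that the operators are continuous up to $S$, nondecreasing in $u$ and uniformly Lipschitz in the derivatives. Let $F^\pm$ be uniformly elliptic of class (b), and assume that*

$$
\begin{aligned}
G(z,r,p^++h\mathbf n,p^--h'\mathbf n)&\le G(z,r,p^+,p^-)-\gamma(h+h')\qquad(h,h'\ge0),\\
|G(z,r,p^+,p^-)-G(z',r,p^+,p^-)|&\le C|z-z'|(|p^+|+|p^-|)+\omega(|z-z'|).
\end{aligned}
$$

*If $u,v$ are a bounded subsolution and supersolution, semicontinuous on $\overline\Omega$, and $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.*

**Scope.** We do not treat superlinear Hamiltonians, or a normal diffusion that both degenerates at the spine and depends arbitrarily on $y$. For $N=1$, we do not claim to recover the normally elliptic theorem of [BCh] outside classes (a) and (b).

## 3. Proof of Theorem 1

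We use three classical facts.

- **Alexandrov's theorem** [CIL, Theorem A.2]. A semiconvex function has a second-order Taylor expansion almost everywhere.
- **Jensen's lemma** [CIL, Lemma A.3 and its proof]. Let $W+\frac c2|\cdot|^2$ be convex on $\mathbb R^n$. Suppose that, for every $|\xi|\le\delta$, all maximizers of $W(\zeta)-\xi\cdot\zeta$ over a given compact set are interior. Then the set of all these maximizers has measure at least $c^{-n}|B_\delta|$.
- **The theorem on sums** [CIL, Theorem 3.2, after a linear change of variables]. Let $f$ and $-g$ be upper semicontinuous, and let $P$ be a quadratic polynomial with Hessian $A>0$. Suppose $f(z)-g(z')-P(z-z')$ has an interior local maximum at $(\hat z,\hat z')$, and set $p=DP(\hat z-\hat z')$. Then some $(X,Y)\in\mathcal M(3A)$ satisfies $(p,X)\in\overline J^{2,+}f(\hat z)$ and $(p,Y)\in\overline J^{2,-}g(\hat z')$.

Suppose that $u-v$ has a positive local maximum at $z_0=0$. Let $\mathcal B_\varrho$ be the part of the book where $x\le\varrho$ and $|y|\le\varrho$.

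### 3.1. Making the junction inequalities strict

Choose $\varrho$ so that the origin is a maximum point on $\mathcal B_\varrho$. Replace $u$ and $v$ by

$$u+\kappa(x-\varrho)-\varepsilon x^2-c\kappa|y|^2\qquad\text{and}\qquad v-\kappa(x-\varrho).$$

First fix $c,\varepsilon>0$ small, and then $\kappa>0$ small. By (H1), the inequalities for $F_i$ remain strict, and those for $G$ gain a margin of at least $\gamma\kappa/2$.

Up to a small constant, the difference changes by $2\kappa x-\varepsilon x^2-c\kappa|y|^2$. This vanishes at the origin, and is negative where $x=\varrho$ or $|y|=\varrho$ once $\kappa<\min(\varepsilon\varrho/2,c\varepsilon\varrho^2)$. So the new difference still has a positive local maximum. By the classical result, it lies on $\Sigma$.

Move this point to the origin, subtract a small multiple of $|z|^2$ from $u$, and decrease $m$ and $\varrho\le1/2$. We may now assume:

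- near $\mathcal B_{2\varrho}$, $u$ is a subsolution for $(F_i+m,G+m)$, $v$ is a supersolution for $(F_i-m,G-m)$, and $|u|,|v|\le C_0$;
- $u-v$ attains its maximum $M>0$ over $\mathcal B_{2\varrho}$ only at the origin.

### 3.2. Tangential regularization

For large $\alpha$, $0\le x\le2\varrho$ and $y\in\mathbb R^d$, set

$$U_i(x,y)=\max_{|w|\le2\varrho}\{u_i(x,w)-\tfrac\alpha2|y-w|^2\},\qquad V_i(x,y)=\min_{|w|\le2\varrho}\{v_i(x,w)+\tfrac\alpha2|y-w|^2\}.$$

Both $U$ and $-V$ are upper semicontinuous on the book, and become convex in $y$ after adding $\frac\alpha2|y|^2$. For $|y|<\frac32\varrho$ we have $|U|,|V|\le C_0$, and every optimal $w$ satisfies

$$\alpha|y-w|\le R:=(2+2\sqrt{C_0})\sqrt\alpha.$$

In particular, $w$ is interior, and $|DU_0|,|DV_0|\le R$ wherever these gradients exist.

Define $F_i^\pm$ and $G^\pm$ by replacing $y$ with $y\pm q/\alpha$ in $F_i$ and $G$. If a test function touches $U$ from above at $(x,y)$, its tangential gradient is $q=\alpha(w-y)$, and a translate of it touches $u$ at $(x,w)$. This holds on the spine too. Hence, for $x<2\varrho$ and $|y|<\frac32\varrho$, $U$ is a subsolution for $(F_i^++m,G^++m)$. Likewise, $V$ is a supersolution for $(F_i^--m,G^--m)$.

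Let $D=[0,\varrho]\times\overline B_\varrho$. For a page $i$ and $z,z'\in D$, define

$$\Phi_{\lambda,\beta}(z,z')=U_i(z)-V_i(z')-\tfrac\alpha2|y-y'|^2-\lambda(x-x')-\tfrac\beta2(x-x')^2.$$

Note that $\Phi_{\lambda,\beta}(0,0)\ge M$. Along any sequence with $\alpha\to\infty$, $\beta\ge\alpha(1+\lambda^2)$ and $\Phi_{\lambda,\beta}(z,z')\ge M-o(1)$, we have

$$z,z'\to0,\qquad\alpha|y-y'|^2+\beta|x-x'|^2\to0,\qquad U_i(z)>V_i(z')\ \text{ eventually}.\tag{4}$$

Indeed, $|\lambda(x-x')|\le1/\alpha+\frac\beta4(x-x')^2$. For optimal $w,w'$ this gives

$$u_i(x,w)-v_i(x',w')-\tfrac\alpha2\big(|y-w|^2+|y'-w'|^2+|y-y'|^2\big)-\tfrac\beta4(x-x')^2\ge M-o(1).$$

The penalties are bounded, so $(x,w)-(x',w')\to0$. Semicontinuity and uniqueness of the maximum point now give (4).

### 3.3. Critical slopes

Let $|y|<\varrho$ be a point where $U_0$ has a second-order expansion. Define

$$
\begin{aligned}
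s_i^+(y)&=\limsup_{x\downarrow0}\frac{U_i(x,y)-U_0(y)}x,\\
f_i^+(y;\mu,k)&=F_i^+\langle(0,y),U_0(y);\mu,k;DU_0(y),D^2U_0(y)\rangle,\\
\pi_i^+(y)&=\inf\{\mu>s_i^+(y):\ f_i^+(y;\mu,k)>-m\text{ for some }k\in\mathbb R\}.
\end{aligned}
$$

Where $V_0$ has a second-order expansion, define $s_i^-$ and $f_i^-$ in the same way, using $\liminf$, $V$ and $F_i^-$. Set

$$\pi_i^-(y)=\sup\{\mu<s_i^-(y):\ f_i^-(y;\mu,k)<m\text{ for some }k\in\mathbb R\}.$$

These extended-real functions are defined almost everywhere. They are measurable, because $s_i^\pm$ are Borel and one may restrict to rational $\mu,k$. Any statement about $\pi_i^\pm(y)$ will include the assertion that it is defined at $y$.

By definition and continuity in $\mu$,

$$
\begin{aligned}
s_i^+(y)\le\mu<\pi_i^+(y)&\ \Longrightarrow\ f_i^+(y;\mu,k)\le-m\ \text{ for all }k,\\
\pi_i^-(y)<\mu\le s_i^-(y)&\ \Longrightarrow\ f_i^-(y;\mu,k)\ge m\ \text{ for all }k.
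\end{aligned}\tag{5}
$$

Beyond the critical slopes, the junction condition itself holds almost everywhere.

**Lemma A.** *For almost every $y\in B_\varrho$ and every $\boldsymbol\lambda\in\mathbb R^N$,*

$$
\begin{aligned}
\lambda_i\ge\pi_i^+(y)\text{ for all }i&\ \Longrightarrow\ G^+(y,U_0,DU_0,D^2U_0,\boldsymbol\lambda)\le-m,\\
\lambda_i\le\pi_i^-(y)\text{ for all }i&\ \Longrightarrow\ G^-(y,V_0,DV_0,D^2V_0,\boldsymbol\lambda)\ge m.
\end{aligned}
$$

*Proof.* We treat $U$; the proof for $V$ is symmetric. Consider the countably many closed sets

$$E_{i,a,n}=\{w:\ U_i(x,w)\le U_0(w)+ax\ \text{ for }0\le x\le\varrho/n\},\qquad a\in\mathbb Q,\ n\ge1.$$

Almost every $y$ is a density point of each of these sets that contains it, and is a point where $U_0$ has a second-order Taylor polynomial $P$. Fix such a $y$. If $y\in E=E_{i,a,n}$, we claim that, uniformly for $0\le x\le\varrho/n$,

$$U_i(x,w)\le P(w)+ax+o(|w-y|^2).\tag{6}$$

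This is clear for $w=y$. Fix $\varepsilon>0$ and let $h=|w-y|>0$ be small. By density, each of the $2^d$ open orthants of the ball $B_{\varepsilon h}(w)$ contains a point $w_j\in E$. No hyperplane separates $w$ from all these points, so $w=\sum t_jw_j$ is a convex combination of them. Semiconvexity gives

$$U_i(x,w)\le\sum_jt_jU_i(x,w_j)+\tfrac\alpha2\varepsilon^2h^2\le\sum_jt_jU_0(w_j)+ax+\tfrac\alpha2\varepsilon^2h^2.$$

The last sum is $P(w)+O(\varepsilon^2h^2)+o(h^2)$. Since $\varepsilon$ is arbitrary, (6) follows.

Now let $\lambda_i>\pi_i^+(y)$ for all $i$. Choose $\mu_i\in(s_i^+(y),\lambda_i)$ and $k_i$ with $f_i^+(y;\mu_i,k_i)>-m$. For rational $a_i\in(s_i^+(y),\mu_i)$, the point $y$ belongs to $E_{i,a_i,n}$ for large $n$. By (6), the test function

$$\varphi_i(x,w)=P(w)+\varepsilon|w-y|^2+\mu_ix+\tfrac12k_ix^2$$

touches $U$ from above at $(0,y)$. For small $\varepsilon$, every $F_i^+$ exceeds $-m$ on this test function. Therefore $G^+\le-m$ on it. Let $\varepsilon\to0$ and use the monotonicity of $G$ in the slopes. The case $\lambda_i\ge\pi_i^+(y)$ follows by continuity. ∎

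**Lemma B.** *There are finite numbers $\Lambda_i=\Lambda_i(\alpha)$, with $\Lambda_i=O(\sqrt\alpha)$ for regular pages, such that the following hold for $|y|<\varrho$. In the assertions about $\pi_i^+$ and $\pi_i^-$, assume $|D^2U_0(y)|\le R^2$ and $|D^2V_0(y)|\le R^2$, respectively.*

1. *$U_i(x,y)-\Lambda_ix$ is nonincreasing on $[0,\varrho]$, and $\pi_i^+(y)\le\Lambda_i$.*
2. *Under (R1), $V_i(x,y)+\Lambda_ix$ is nondecreasing on $[0,\varrho]$, and $\pi_i^-(y)\ge-\Lambda_i$.*
3. *Under (R2), $U_i(x,y)+\Lambda_ix$ is nondecreasing on $(0,\varrho]$. Moreover, $\pi_i^+(y)>-\infty$ implies $s_i^+(y)\ge-\Lambda_i$.*

*Proof.* If $\chi$ touches $U_i(\cdot,y)$ from above at $x\in(0,2\varrho)$, then $\chi+\frac\alpha2|\cdot-y|^2$ touches $u_i$ at an optimal point $(x,w)$. Thus

$$F_i\langle(x,w),u_i(x,w);\chi',\chi'';\alpha(w-y),\alpha I\rangle<0.\tag{7}$$

Take $K$ from (H2). Set $g=e^{KU_i(\cdot,y)}$ and $L=e^{KC_0}\max(K^2R,1/\varrho)$.

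Suppose that $g-Lx$ is larger at $x_2$ than at $x_1$, where $0\le x_1<x_2\le\varrho$. By the choice of $L$, it is smaller at $2\varrho$ than at $x_1$. It therefore has an interior maximum on $[x_1,2\varrho]$. At that point a function $\chi=K^{-1}\log(c+Lx)$ touches $U_i(\cdot,y)$ from above, with $\chi'\ge KR$ and $\chi''=-K(\chi')^2$. This contradicts (7) and (H2).

So $g-Lx$ is nonincreasing on $[0,\varrho]$. Hence so is $U_i-\Lambda_ix$, where $\Lambda_i=e^{KC_0}L/K\ge KR$. In particular $s_i^+\le\Lambda_i$, and (H2) at $x=0$ gives $\pi_i^+\le\Lambda_i$. This proves part 1. Part 2 is symmetric.

For part 3, suppose that $U_i+\Lambda_ix$ is larger at $x_1$ than at $x_2$, where $0<x_1<x_2\le\varrho$. For small $\varepsilon$, the function $U_i+\Lambda_ix+\varepsilon\log x$ has an interior maximum on $(0,x_2]$. The function $\chi=-\Lambda_ix-\varepsilon\log x$ satisfies $\chi'\le-KR$ and $\chi''\le|\chi'|/x$. This contradicts (7) and (R2), and proves the monotonicity.

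Consequently, $s_i^+(y)<-\Lambda_i$ forces $U_i(0+,y)<U_0(y)$, and so $s_i^+(y)=-\infty$. Ellipticity and (R2), with $x\to0$, give $f_i^+(y;\mu,0)\ge0$ for all $\mu\le-KR$. Thus $\pi_i^+(y)=-\infty$ in this case. ∎

### 3.4. Doubling the normal variable on one page

Write $\zeta=(y,y')$. A *small perturbation* is a function

$$\psi(\zeta)=\xi\cdot\zeta+\varepsilon|\zeta|^2,\qquad|\xi|\le4/\alpha,\quad0\le\varepsilon\le1/\alpha.$$

It splits as $\psi_1(y)+\psi_2(y')$.

**Lemma C.** *The following holds for all sufficiently large $\alpha$, uniformly in $i,\lambda,\beta,\psi$. Let $\beta\ge\alpha(1+\lambda^2)$, and let $|\lambda|\le\Lambda_i+1$ if $\theta_i=1$. Let $(\hat z,\hat z')$ maximize $\Phi_{\lambda,\beta}-\psi$ over $D\times D$, where $\psi$ is a small perturbation. Then it is impossible that both*

$$\big[\hat x>0\ \text{ or }\ \pi_i^+(\hat y)>\lambda\big]\qquad\text{and}\qquad\big[\hat x'>0\ \text{ or }\ \pi_i^-(\hat y')<\lambda\big].$$

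*Proof.* Suppose that both hold along a sequence $\alpha\to\infty$. Then (4) applies. Put $\mu=\lambda+\beta(\hat x-\hat x')$.

If $\hat x=0$, maximality and semiconvexity give

$$s_i^+(\hat y)\le\mu\le\lambda<\pi_i^+(\hat y),\qquad|D^2U_0(\hat y)|\le\alpha+2/\alpha\le R^2.$$

By (5), $f_i^+(\hat y;\mu,k)\le-m$ for all $k$. Symmetrically, if $\hat x'=0$, then $\mu\ge\lambda$ and $f_i^-(\hat y';\mu,k)\ge m$ for all $k$.

*A bound on $\mu$.* We show that

$$|\mu|\le\Lambda_i+1=O(\sqrt\alpha)\qquad\text{if }\theta_i=1.\tag{8}$$

Functions with slope $\mu$ touch $U_i(\cdot,\hat y)$ from above at $\hat x$ and $V_i(\cdot,\hat y')$ from below at $\hat x'$.

- The upper bound follows from Lemma B(1) if $\hat x>0$, and from $\mu\le\lambda$ otherwise.
- Under (R1), the lower bound follows from Lemma B(2) if $\hat x'>0$, and from $\mu\ge\lambda$ otherwise.
- Under (R2), it follows from the monotonicity in Lemma B(3) if $\hat x>0$, and from $\mu\ge s_i^+(\hat y)\ge-\Lambda_i$ otherwise.

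*Removing the boundary.* If $\hat x>0$, put $\tilde U=U_i$. If $\hat x=0$, let $P$ be the second-order Taylor polynomial of $U_0$ at $\hat y$, and define, for $x$ of either sign,

$$\tilde U(x,y)=P(y)-\alpha^{-1}|y-\hat y|^2+\mu x-\beta x^2.$$

Similarly, put $\tilde V=V_i$ if $\hat x'>0$. Otherwise let $P'$ be the second-order Taylor polynomial of $V_0$ at $\hat y'$, and put

$$\tilde V(x',y')=P'(y')+\alpha^{-1}|y'-\hat y'|^2+\mu x'+\beta x'^2.$$

By the viscosity inequalities in the interior cases, and by (5) and (H1) in the boundary cases,

$$F_i^+\le-m+O(1/\alpha)\ \text{ on }\overline J^{2,+}\tilde U(\hat z),\qquad F_i^-\ge m-O(1/\alpha)\ \text{ on }\overline J^{2,-}\tilde V(\hat z').\tag{9}$$

With $h=x-\hat x$ and $h'=x'-\hat x'$, consider

$$\tilde\Phi=\tilde U(z)-\tilde V(z')-\tfrac\alpha2|y-y'|^2-\mu(h-h')-\beta(h-h')^2-\psi.$$

Up to an additive constant, which we ignore, $\Phi_{\lambda,\beta}-\psi$ is the same expression with $U_i,V_i,\beta/2$ in place of $\tilde U,\tilde V,\beta$.

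We have $h^2+(h-h')^2\ge h'^2/2$, and the same inequality with $h,h'$ exchanged. Hence, near $(\hat z,\hat z')$, $\tilde\Phi(z,z')$ is at most the value of $\Phi_{\lambda,\beta}-\psi$ at the point obtained by resetting $x$ to $0$ if $\hat x=0$, and $x'$ to $0$ if $\hat x'=0$. Equality holds at $(\hat z,\hat z')$. So $\tilde\Phi$ has an unconstrained local maximum there.

*The contradiction.* Apply the theorem on sums to $\tilde U-\psi_1$ and $\tilde V+\psi_2$. It gives

$$p=(\mu,q),\qquad q=\alpha(\hat y-\hat y'),\qquad(X,Y)\in\mathcal M(\operatorname{diag}(6\beta,3\alpha I)).$$

The derivatives of $\psi$ are $O(1/\alpha)$. Set $r=V_i(\hat z')<U_i(\hat z)$. By (9) and (H1), for large $\alpha$,

$$F_i((\hat x,w),r,p,X)\le-m/2,\qquad F_i((\hat x',w'),r,p,Y)\ge m/2,$$

where $w,w'\to0$ and $|w-w'|\le3|\hat y-\hat y'|+O(\alpha^{-2})$.

By (4) and $|\lambda|\le\sqrt\beta$, we have

$$|\hat x-\hat x'|=o(\beta^{-1/2}),\quad|w-w'|=o(\alpha^{-1/2}),\quad|q|=o(\sqrt\alpha),\quad|\mu|=O(\sqrt\beta).$$

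Together with (8), these estimates give $\mathcal E\to0$. This contradicts (H3). ∎

### 3.5. Ordering the critical slopes

Fix a large $\alpha$. All maxima in $\zeta$ below are over $\overline B_\varrho\times\overline B_\varrho$. Put

$$
\begin{aligned}
W_0(\zeta)&=U_0(y)-V_0(y')-\tfrac\alpha2|y-y'|^2,\\
W_i(\zeta)&=\max_{0\le x\le\varrho}\{U_i(x,y)-V_i(x,y')\}-\tfrac\alpha2|y-y'|^2.
\end{aligned}
$$

Then $W_i\ge W_0$. We claim that

$$\max(W_i-\xi\cdot\zeta)=\max(W_0-\xi\cdot\zeta)\qquad\text{for }|\xi|\le1/\alpha.\tag{10}$$

Indeed, the left side is at most $\max(\Phi_{0,\beta}-\xi\cdot\zeta)$. By Lemma C, a maximizer of the latter has $\hat x=0$ or $\hat x'=0$. As $\beta\to\infty$, both coordinates therefore tend to $0$. Upper semicontinuity gives (10).

Let $\mathcal C$ be the set of maximizers of $W_0-\xi\cdot\zeta$ as $\xi$ ranges over $|\xi|\le1/\alpha$. By (4), these points are interior. By Jensen's lemma, $\mathcal C$ has positive measure. We can therefore choose $\bar\zeta=(\bar y,\bar y')\in\mathcal C$, with associated vector $\bar\xi$, such that:

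- the conclusions of Lemma A hold at $\bar y$ and $\bar y'$;
- $\bar y$ is a density point of every set $\{\pi_i^+>\lambda\}$, $\lambda\in\mathbb Q$, that contains it;
- $\bar y'$ is a density point of every set $\{\pi_i^-<\lambda\}$, $\lambda\in\mathbb Q$, that contains it.

Maximality and semiconvexity give

$$(D^2U_0(\bar y),D^2V_0(\bar y'))\in\mathcal M(\alpha I).\tag{11}$$

In particular, both Hessians have norm at most $\alpha$.

Write $a_i=\pi_i^+(\bar y)$ and $b_i=\pi_i^-(\bar y')$. Lemma B gives $a_i\le\Lambda_i$ for all $i$. If some $a_i$ were $-\infty$, Lemma A would give $G^+\le-m$ for arbitrarily negative $\lambda_i$, with the other slopes fixed. This contradicts (H1). Using Lemma B(2) and (3) as well, we obtain

$$-\infty<a_i\le\Lambda_i,\qquad\max(a_i,b_i)\ge-\Lambda_i\ \text{ if }\theta_i=1.\tag{12}$$

**Lemma D.** *For every page, $a_i\le b_i$.*

*Proof.* Otherwise, choose a rational $\lambda$ with $\max(b_i,a_i-1)<\lambda<a_i$. By (12), $|\lambda|\le\Lambda_i+1$ if $\theta_i=1$. The set

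$$E=\{\pi_i^+>\lambda\}\times\{\pi_i^-<\lambda\}$$

has density one at $\bar\zeta$. Fix $h\in(0,1)$ so small that $\overline B_h(\bar\zeta)\subset B_\varrho\times B_\varrho$ and

$$|B_h(\bar\zeta)\setminus E|<(10\alpha^2)^{-2d}|B_h|.\tag{13}$$

Let $W^\beta(\zeta)=\max_{x,x'\in[0,\varrho]}\Phi_{\lambda,\beta}$. Each function $W^\beta+\frac{3\alpha}2|\zeta|^2$ is convex on $\mathbb R^{2d}$. As $\beta\to\infty$, $W^\beta$ decreases to $W_i$. The limit is semiconvex, hence continuous, so Dini's theorem applies. Choose $\beta\ge\alpha(1+\lambda^2)$ with

$$0\le W^\beta-W_i\le h^2/(4\alpha)\qquad\text{on }\overline B_\varrho\times\overline B_\varrho.$$

For $|\xi|\le h/(2\alpha)$, let $\hat\zeta$ maximize

$$W^\beta(\zeta)-\bar\xi\cdot\zeta-\alpha^{-1}|\zeta-\bar\zeta|^2-\xi\cdot\zeta.$$

By (10), $\bar\zeta$ maximizes $W_i-\bar\xi\cdot\zeta$. Comparing the values at $\hat\zeta$ and $\bar\zeta$ therefore gives

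$$|\hat\zeta-\bar\zeta|^2\le\tfrac h2|\hat\zeta-\bar\zeta|+\tfrac{h^2}4,$$

so $\hat\zeta\in B_h(\bar\zeta)$.

The semiconvexity constant of the maximized function is at most $5\alpha$, independently of $\beta$. By Jensen's lemma, the points $\hat\zeta$ fill a set of measure at least

$$(5\alpha)^{-2d}|B_{h/(2\alpha)}|=(10\alpha^2)^{-2d}|B_h|.$$

By (13), one of them lies in $E$. Together with optimal $\hat x,\hat x'$, it maximizes $\Phi_{\lambda,\beta}-\psi$ for the small perturbation

$$\psi(\zeta)=(\bar\xi+\xi-2\bar\zeta/\alpha)\cdot\zeta+|\zeta|^2/\alpha.$$

This contradicts Lemma C. ∎

### 3.6. Conclusion

By Lemma D and (12), there are real numbers $\lambda_i\in[a_i,b_i]$ with $|\lambda_i|\le\Lambda_i=O(\sqrt\alpha)$ whenever $\theta_i=1$. Lemma A gives $G^+\le-m$ at $\bar y$ and $G^-\ge m$ at $\bar y'$, *with the same slopes* $\boldsymbol\lambda$.

Both $DU_0(\bar y)$ and $DV_0(\bar y')$ equal $q+O(1/\alpha)$, where $q=\alpha(\bar y-\bar y')$. Let $(X,Y)$ be the pair in (11), and set $r=V_0(\bar y')<U_0(\bar y)$. For large $\alpha$,

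$$G(w,r,q,X,\boldsymbol\lambda)\le-m/2,\qquad G(w',r,q,Y,\boldsymbol\lambda)\ge m/2,$$

where $w,w'\to0$ and $|w-w'|\le3|\bar y-\bar y'|+O(\alpha^{-2})$. By (4), $|w-w'|=o(\alpha^{-1/2})$ and $|q|=o(\sqrt\alpha)$. This contradicts the second part of (H3) as $\alpha\to\infty$, and proves Theorem 1. ∎

## 4. Proof of Proposition 3

**Accessibility and regularity.** Let $|\lambda|\ge KR$, $|q|\le R$ and $|Q|\le R^2$. In classes (a) and (b), normal ellipticity gives

$$\pm F\langle z,r;\lambda,\mp K\lambda^2;q,Q\rangle\ge cK\lambda^2-C(R^2+|\lambda|)\ge0$$

for large $K$, independently of $R$. This proves (H2) and (R1).

In class (c), $|\nu(x)|^2\le Cx^2$. The expressions in (H2) and (R2) are therefore at least $(c-Cx)|\lambda|-CR$. This is nonnegative for small $x$ and large $K$.

We now check (H3). Here $o(1)$ tends to zero with $\mathcal E$, uniformly in the controls.

**Isaacs operators.** Let $\tilde\sigma$ be any matrix of the same size as $\sigma$, with normal row $\tilde\nu$. Summing the matrix inequality over columns gives, in Hilbert–Schmidt norms,

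$$\operatorname{tr}(\sigma\sigma^T(z)X)-\operatorname{tr}(\tilde\sigma\tilde\sigma^TY)\le\beta|\nu(z)-\tilde\nu|^2+\alpha|\sigma(z)-\tilde\sigma|^2.\tag{14}$$

In classes (c) and (d), take $\tilde\sigma=\sigma(z')$. The right side is at most $C\mathcal E$, and the increment of $H$ is $o(1)$. Thus $F(z',r,p,Y)-F(z,r,p,X)\le o(1)$. The same argument applies to (3).

In class (a), we use the analytic counterpart of a random time change. If $|z-z'|$ is small, then for each control there are $\tau>0$ and an orthogonal matrix $O$ with

$$\tau\nu(z')O=\nu(z),\qquad|\tau-1|+|O-I|\le C|z-z'|.$$

Take $\tilde\sigma=\tau\sigma(z')O$. The term containing $\beta$ in (14) vanishes. Let $L^{ab}$ be the expression inside the inf–sup. Since $|H|\le C(1+|p|)$, we obtain

$$\tau^2L^{ab}(z',r,p,Y)\le L^{ab}(z,r,p,X)+o(1).$$

If $F(z,r,p,X)\le-m$, then for some $a$ the right side is negative for every $b$. Hence $F(z',r,p,Y)\le0$, as required.

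**Class (e).** We have $X\le Y$ and $(X_{00},Y_{00})\in\mathcal M(\beta)$. So again $F(z',r,p,Y)-F(z,r,p,X)\le o(1)$.

**Class (b).** We adapt a matrix estimate of Ishii and Lions [IL]. In the parabolic case, restrict all matrices to the spatial block. Suppose that both inequalities in (H3) hold. Since $X\le Y$, the number $\Delta=\operatorname{tr}(Y-X)$ is nonnegative.

For a tangential coordinate vector $e_j$, use the matrix inequality with $|\eta|=1$ and $\xi=\eta+se_j$. As $X_{jj}\ge-\alpha$, we get

$$2s\,Xe_j\cdot\eta\le\Delta+2\alpha s^2.$$

Optimizing gives $|Xe_j|^2\le2\alpha\Delta$. This bounds every entry of $X$ except $X_{00}$.

We also have $F(z,r,p,X)\le0\le F(z',r,p,Y)\le F(z',r,p,X)$. Uniform ellipticity then bounds $X_{00}$ on both sides, and gives $|X|\le C(1+|p|+\sqrt{\alpha\Delta})$. Consequently,

$$
\begin{aligned}
2m&\le-c\Delta+C|z-z'|(1+|p|+\sqrt{\alpha\Delta})+\omega(|z-z'|)\\
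&\le C\alpha|z-z'|^2+C|z-z'|(1+|p|)+\omega(|z-z'|)=o(1),
\end{aligned}
$$

a contradiction. ∎

## 5. Proofs of Theorems 4 and 5

**Proof of Theorem 4.** By Proposition 3, Theorem 1 applies at every vertex and every time in $(0,T)$. Comparison follows exactly as in Corollary 2(2).

For existence, use (H1) to choose $L$ with $G_{\mathsf v}(t,\|u^0\|_\infty,0,L\mathbf1)\le0$ for all $\mathsf v,t$. Given $\varepsilon>0$, there is a continuous $\varphi$, of class $C^2$ on each closed edge, such that $u^0-\varepsilon\le\varphi\le u^0$ and all outgoing slopes at the vertices are at least $L$. To construct it, approximate $u^0$ and add small, steep bumps next to the vertices.

For large $C$, the function $\varphi-Ct$ satisfies the edge and vertex inequalities classically. Since $G_{\mathsf v}$ is nonincreasing in the slopes, it is a viscosity subsolution. Upper barriers are constructed symmetrically.

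Let $w$ be the supremum of all bounded subsolutions with initial values at most $u^0$. Comparison and the barriers show that $w$ is bounded and that its semicontinuous envelopes satisfy $w^*=w_*=u^0$ at $t=0$.

Perron's argument [CIL, Lemmas 4.2 and 4.4] shows that $w^*$ is a subsolution and $w_*$ a supersolution. It applies at vertices for two reasons. First, an inequality for $G$ or for some $F_i$ at nearby points passes to the limit as the relaxed junction inequality. Second, if the supersolution test fails, then $G$ and all the $F_i$ are strictly negative on the test function, so the usual bump is a classical subsolution nearby.

Comparison gives $w^*\le w_*$. Hence $w$ is the unique continuous solution. ∎

**Proof of Theorem 5.** Put $h=e^{A|\phi|}-\sup_\Omega e^{A|\phi|}\le0$. In $\Omega^\pm$,

$$Dh=\pm Ae^{A|\phi|}D\phi,\qquad D^2h=e^{A|\phi|}(A^2D\phi\otimes D\phi\pm AD^2\phi).$$

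For large $A$, uniform ellipticity shows that adding $\varepsilon h$ decreases $F^\pm$ by at least $\varepsilon$. On $S$, the gradients $Dh^\pm$ are positive multiples of $\pm\mathbf n$, so adding $\varepsilon h$ does not increase $G$. Thus $u+\varepsilon h$ and $v-\varepsilon h$ satisfy the strict inequalities of Theorem 1.

If $u>v$ somewhere, their difference has a positive maximum in $\Omega$ for small $\varepsilon$. By the classical result, this maximum lies on $S$.

Near that point, use $x=|\phi|$ and $n-1$ of the original coordinates as coordinates on a two-page book. The change of variables is $C^3$ on each side, so the transformed operators remain in class (b). The transformed $G$ satisfies (H1) and has the form (3), with $\varsigma=0$ and $\theta_1=\theta_2=1$. Theorem 1 gives a contradiction. ∎

## 6. The usual conditions do not suffice

Accessibility cannot be dropped. Take $F_1=r$, $F_2=r-1$ and $G=-\lambda_1-\lambda_2$. Let $w$ equal $0$ on the first open page and $1$ on the second. Then $w^*-\frac14$ and $w_*+\frac14$ violate the conclusion of Theorem 1.

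The next example shows that the restriction of $\theta_i=1$ to regular pages cannot be dropped either.

**Theorem 6.** *Comparison fails for a two-page problem with a constant-coefficient Kirchhoff condition and operators $F_1,F_2$ that are convex, strictly increasing in $r$, coercive in the normal derivative, and satisfy the usual conditions.*

*Proof.* Let $d=3$, $\Omega=\{x<1,\ |y|<1\}$ and $s=|y|$. Away from the origin, define

$$w_1(x,y)=(2+s)e^{-x/s},\qquad w_2(x,\cdot)=e^{x\Delta_y}(2+|\cdot|).$$

Here $w_1(x,0)=0$ for $x>0$, and $e^{x\Delta_y}$ is the heat semigroup. Both functions are nonnegative, are smooth away from the origin, and have trace $2+s$. The function $w_2$ is also continuous at the origin.

With $Q$ the tangential block of the Hessian, set

$$
\begin{aligned}
F_1&=r+\max\{|y|\lambda,\ |\lambda|-\operatorname{tr}Q-4\},\\
F_2&=r+|\lambda|-\operatorname{tr}Q-w_2(z),\\
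G&=-\lambda_1-\lambda_2-1.
\end{aligned}
$$

These operators have the stated properties. They also satisfy (H1), (H2), and (H3) with $\theta_1=1$ and $\theta_2=0$. However, page 1 is not regular.

On page 1, we have $w_1+s\,\partial_xw_1=0$ and

$$\Delta_yw_1=\frac1s\Big(2+\frac{2x}s+\frac{x^2}{s^2}+\frac{2x^2}{s^3}\Big)e^{-x/s}\ge|\partial_xw_1|-1.$$

Since $w_1\le3$, it follows that $F_1=0$. On page 2, convexity of the initial datum gives $\partial_xw_2=\Delta_yw_2\ge0$, so $F_2=0$. On the punctured spine, $\partial_xw_1=-1-2/s$ and $\partial_xw_2=2/s$, so $G=0$. Thus $w$ is a classical solution away from the origin.

Let $u=v=w$ there, and set $u(0)=2$ and $v(0)=0$. Then $u$ is upper semicontinuous. No test function touches it from above at the origin, because its trace is $2+|y|$. So $u$ is a subsolution.

The function $v$ is lower semicontinuous. At the origin, $F_1\ge v(0)=0$ for every test function. So $v$ is a supersolution.

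The two functions agree on $\partial\Omega$, but $u(0)>v(0)$. ∎
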